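\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\aslk}{aslk}
\DeclareMathOperator{\slk}{slk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\def\wt{\widetilde}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\p{\partial}

\begin{document}
\title[Affine self-linking numbers]
{Affine self-linking numbers from the Loop and Sphere Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernov extended the self-linking number to framed knots of every homotopy
class in a connected sum of irreducible oriented $3$-manifolds. He deduced
that a knot in an oriented $3$-manifold with no $S^1\times S^2$ summand has
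infinitely many non-isotopic framings. We give short proofs of both theorems.
A loop of curves sweeps out a singular torus, and we lift it to the covering
that corresponds to the image of its fundamental group. There the obstruction
vanishes for elementary reasons. The Loop and Sphere Theorems take the place
of the Torus Theorem, the characteristic submanifold and the analysis of
Seifert fibered spaces.
\end{abstract}

\maketitle

\leftline{\em\Small 2020 Mathematics Subject Classification. Primary: 57K10, 57K30}
\leftline{\em\Small Keywords: framed knot, affine self-linking number, singular torus}

\section{Introduction}

All manifolds below are smooth. Every $3$-manifold is connected and oriented,
and need not be compact. We assume that it has no boundary, since passing to
the interior does not affect the questions considered here.

By a {\em curve\/} we mean an immersion of $S^1=\R/\Z$, and by a {\em knot\/}
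an embedding. A {\em framing\/} of a curve is a nowhere vanishing section of
its normal bundle. Paths of (framed) knots are called {\em isotopies}. Given a
framed knot $K_f$ with underlying knot $K$, we write $K_f^i$ for the result of
adding $i\in\Z$ full twists to the framing, and $|K|$ for the number of
isotopy classes among the $K_f^i$.

If $K$ is null-homologous, then the self-linking number $\slk$ tells all the
$K_f^i$ apart. It grows by two at a positive crossing change.
Chernov~\cite{Chernov} showed that this rule, or a variant of it, defines an
invariant of framed knots of any homotopy class in a closed connected sum of
irreducible manifolds. He called these invariants {\em affine self-linking
numbers}, and used them to prove that $|K|=\infty$ whenever the ambient
manifold has no $S^1\times S^2$ summand. For compact manifolds this
consequence had been announced by Hoste and Przytycki~\cite{HP}.

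The difficulty is to show that the crossing changes in a loop of framed curves
cancel. In~\cite{Chernov} the torus swept out by the loop is moved into a
Seifert fibered piece by means of the Torus Theorem and the
Jaco--Shalen--Johannson theory. Vertical tori are then studied case by case,
and the small Seifert spaces, among them three flat manifolds, need separate
arguments. We know of no other earlier proof of the existence theorem in its
full generality. The statement about $|K|$ has been reproved.
Kaiser~\cite{Kaiser} obtained it from a study of singular tori in his
computation of skein modules. Cahn, Chernov and Sadykov~\cite{CCS} proved the
sharper result that $|K|=\infty$ unless $K$ crosses some sphere exactly once,
and this was extended to links in~\cite{BIMPW}. The last two papers apply to
the knot exterior a theorem of McCullough~\cite{McCullough} on homeomorphisms
that are Dehn twists on the boundary. That theorem carries the weight of their
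proofs, and they do not construct the invariants.

We do not try to locate the torus in the manifold. Instead we pass to the
covering $N$ whose fundamental group is the image of that of the torus. The
crossing changes to be counted are still visible in $N$, and their signed
number depends only on the homology class of the loop in the free loop space of
$N$. Since $\pi_1(N)$ is abelian, a multiple of this class is a sum of {\em
isotopies}, which have no crossing changes at all. The statement about $|K|$ is
easier still: in $N$ it comes down to the identity $\phi\wedge\phi=0$ for a
$1$-form $\phi$.

Several ingredients are borrowed. The reduction to loops is Chernov's, and the
three isotopies in Section~\ref{proofspan} are modelled on his loops
$\gamma_1$, $\gamma_3$ and $\gamma_s$. Lemma~\ref{whitney} and the use of the
Sphere Theorem in Lemma~\ref{inessential} are found in~\cite{Kaiser}. The
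construction in Proposition~\ref{cocycle} is adapted from the string topology
coproduct~\cite{GH}, with the diagonal pushed off itself along a vector field,
cf.~\cite{NW}. For related counts of double points labelled by homotopy data
see~\cite{KL,Schneiderman}, and~\cite{Cha} in dimension four. Lifting a surface
to the covering determined by its fundamental group is a familiar device, see
for example~\cite{FHS}, and Lemma~\ref{torus} is standard. Our contribution is
the way the covering is used in Theorem~\ref{span} and in
Section~\ref{proofframed}.

\section{Main results}

\begin{defin}[passages through a double point]
A smooth path of curves $K_s(t)=F(s,t)$ is {\em generic\/} if $K_s$ is a knot
at both ends of the path and for all but finitely many $s$, and if at each
exceptional $s$ there is just one pair $t\ne t'$ with $K_s(t)=K_s(t')$, at which
\begin{equation}\label{sign}
\det\bigl(\p_tF(s,t),\ \p_tF(s,t'),\ \p_sF(s,t)-\p_sF(s,t')\bigr)\neq0 .
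\end{equation}
Such a moment is a {\em passage}. Its {\em sign\/} is the sign of this
determinant, which is symmetric in $t$ and $t'$. The double point cuts $K_s$
into two closed {\em lobes}. By general position, two framed knots in the same
component of the space of framed curves are joined by a generic path of framed
curves.
\end{defin}

Let $M=M_1\#\cdots\#M_k$. The {\em summing spheres\/} cut $M$ into pieces
$M_j^\circ$, where $M_j^\circ$ is $M_j$ with finitely many open balls removed.
A curve is {\em homotopic into a summand\/} if it is freely homotopic into some
$M_j^\circ$. A manifold is {\em irreducible\/} if each embedded sphere in it
bounds a ball.

\begin{thm}\label{aslk}
Suppose that $M=M_1\#\cdots\#M_k$ with all $M_j$ irreducible, and fix a
component $\mathcal F$ of the space of framed curves in $M$.
\begin{description}
\item[1] If the curves of $\mathcal F$ are not homotopic into a summand, then
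the framed knots in $\mathcal F$ have an integer isotopy invariant $\aslk$ that
grows by two at every positive passage.
\item[2] If they are homotopic into a summand, then the framed knots in
$\mathcal F$ have an integer isotopy invariant $\wt\aslk$ that grows by two at
every positive passage with a contractible lobe, and is unchanged by passages
with no contractible lobe.
\end{description}
\end{thm}

The proof is in Section~\ref{proofaslk}. Each invariant is evidently unique up
to an additive constant. The theorem of~\cite{Chernov} is the case of closed
$M$.

\begin{thm}\label{framed}
Let $K$ be a knot in a $3$-manifold $M$ that has intersection number zero with
every embedded sphere. Then the framed knots $K_f^i$, $i\in\Z$, are pairwise
non-isotopic. In particular, if $M$ is not of the form $M'\#(S^1\times S^2)$,
then $|K|=\infty$ for every knot $K$ in $M$.
\end{thm}

The last assertion follows from the first, because a non-separating sphere
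splits off an $S^1\times S^2$ summand. The proof is in
Section~\ref{proofframed}, and depends only on Lemmas~\ref{whitney}
and~\ref{inessential}.

\section{Results needed for the proofs}

\subsection{Classical facts}
We use the following theorems. For the first two
see~\cite[Chapters 4 and 6]{Hempel}.

\begin{description}
\item[S] (Sphere Theorem.) If $P$ is a proper $\pi_1(M)$-invariant subgroup of
$\pi_2(M)$, then the class of some embedded sphere lies outside $P$.
\item[L] (Loop Theorem.) If $\Sigma\subset M$ is a closed connected oriented
embedded surface and $\pi_1(\Sigma)\to\pi_1(M)$ is not injective, then there is
an embedded disk that meets $\Sigma$ exactly in its boundary, and this boundary
is not contractible in $\Sigma$.
\item[P] The tangent bundle of an oriented $3$-manifold is
trivial~\cite{Stiefel,Whitehead}.
\item[C] In a free product of groups, the centralizer of a nontrivial element
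of a factor lies in that factor, and the centralizer of an element that is not
conjugate into a factor is infinite cyclic~\cite[Section 4.1]{MKS}.
\end{description}

\begin{lem}\label{spheres}
Let $M$ be as in Theorem~\ref{aslk}, with universal covering $\wt M$. Then
$\pi_2(M)=H_2(\wt M)$ is generated by the lifts of the summing spheres. Each
$M_j$ with infinite fundamental group is aspherical.
\end{lem}

\begin{proof}
By {\bf S} and irreducibility, $H_2(\wt M_j)=\pi_2(M_j)=0$. If $\pi_1(M_j)$ is
infinite, then also $H_3(\wt M_j)=0$, so $\wt M_j$ is contractible. The lifted
spheres cut $\wt M$ into copies of the $\wt M_j$ with open balls removed, and
$H_2$ of such a piece is generated by its boundary spheres. Since $H_1(S^2)=0$,
the Mayer--Vietoris sequence shows that these groups generate $H_2(\wt M)$.
\end{proof}

\begin{lem}\label{torus}
An aspherical $3$-manifold $N$ with $\pi_1(N)\cong\Z^2$ contains an embedded
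torus whose inclusion induces an isomorphism of fundamental groups.
\end{lem}

\begin{proof}
The manifold $N$ is homotopy equivalent to a torus, so $H_2(N)\cong\Z$. Classes
in $H_2(N)$ are represented by closed oriented embedded surfaces. Among the
connected ones that are not null-homologous choose one, $\Sigma$, of least
genus. Surgery along a disk as in {\bf L} would replace $\Sigma$ by one or two
surfaces of smaller genus with the same total class. Hence
$\pi_1(\Sigma)\to\pi_1(N)$ is injective. As $\pi_2(N)=0$, the surface is not a
sphere, so it is a torus. If $d$ is the index of $\pi_1(\Sigma)$ in $\pi_1(N)$,
then $[\Sigma]$ is $d$ times a generator of $H_2(N)$.

Since $\Sigma$ bounds no compact region, either it does not separate $N$ or
both of its sides are noncompact. Thus some circle or proper line crosses it
exactly once. Intersection with this circle or line is a homomorphism
$H_2(N)\to\Z$ that sends $[\Sigma]$ to $\pm1$, so $d=1$.
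\end{proof}

\subsection{Loops of curves as singular tori}
We regard a loop of curves $K_s$ in $M$ as a map $F$ of the torus
$T=S^1\times S^1$, with $F(s,t)=K_s(t)$. The normal bundles of the curves form
an oriented plane bundle $\nu_F=F^*TM/\langle\p_tF\rangle$ over $T$. Let $e(F)$
be its Euler number. A loop of framed curves has $e(F)=0$, because the framings
are a nowhere vanishing section of $\nu_F$.

For generic $F$, let $n(F)$ be the sum of the signs of all passages, and
$\wt n(F)$ the sum of the signs of the passages with a contractible lobe. A
loop of knots is generic and has $n=\wt n=0$. A dot denotes the homological
intersection number.

\begin{lem}\label{whitney}
Every generic loop satisfies $e(F)+2n(F)=\pm2\,K_0\cdot F_*[T]$.
\end{lem}

\begin{proof}
The map $(s,t)\mapsto(s,F(s,t))$ is an immersion of $T$ into $S^1\times M$ with
normal bundle $\nu_F$. Its double points are the passages, and by~\eqref{sign}
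they are transverse and have the same signs. So the homological
self-intersection of this torus is $e(F)+2n(F)$. By the K\"unneth formula its
class is the sum of $[S^1]\times[K_0]$ and $[\mathrm{pt}]\times F_*[T]$. Each of
the two has square zero, and their product is $\pm K_0\cdot F_*[T]$.
\end{proof}

\begin{lem}\label{inessential}
Suppose that a curve $K$ has intersection number zero with every embedded
sphere in $M$, and that $F:T\to M$ is not injective on $\pi_1$. Then
$K\cdot F_*[T]=0$.
\end{lem}

\begin{proof}
The elements of $\pi_2(M)$ that have intersection number zero with $K$ form an
invariant subgroup. By {\bf S} it is all of $\pi_2(M)$. Choose a basis $v,w$ of
$\pi_1(T)$ and $m\ge1$ with $F_*(mv)=1$. On the $m$-fold covering of $T$ that
corresponds to $\langle mv,w\rangle$, the class $mv$ is represented by a
non-separating simple closed curve whose image in $M$ is contractible. Surgery
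along it shows that $mF_*[T]$ is represented by a map of a sphere.
\end{proof}

\subsection{Counting contractible lobes}

\begin{prop}\label{cocycle}
Let $N$ be a $3$-manifold, and let $L$ be a component of the space of
continuous maps $S^1\to N$ that consists of non-contractible maps. There is a
homomorphism $I:H_1(L)\to\Z$ such that $I([F])=\wt n(F)$ for every generic loop
$F$ of curves from $L$ with $e(F)=0$.
\end{prop}

\begin{proof}
Choose a complete metric on $N$ and, by {\bf P}, a trivialization of $TN$. Let
$\xi$ be a nowhere zero vector field that has constant direction in this
trivialization and is everywhere shorter than the injectivity radius. Lift
these data to the universal covering $\wt N$ and put
\[
X=(\wt N\times\wt N)/\pi_1(N),\qquad
D_r=\{[x,\exp_x r\xi(x)] : x\in\wt N\}\subset X\quad(0\le r\le1),
\]
where the group acts diagonally. Each $D_r$ is a properly embedded submanifold
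of codimension three, cooriented by the orientation of the second factor. For
$r>0$ it misses the set $Y$ of classes $[x,y]$ in which $x$ and $y$ lie over
the same point of $N$.

For $C\in L$ let $\wt C:\R\to\wt N$ be any lift. The formula
\[
\Phi(C,t,u)=[\wt C(t),\wt C(t+u)]
\]
defines a continuous map $L\times S^1\times[0,1]\to X$, which sends the points
with $u=0$ or $u=1$ into $Y$. For $z\in H_1(L)$ define $I(z)$ to be the
intersection number of $\Phi_*(z\times[S^1\times[0,1]])\in H_3(X,Y)$ with
$D_r$. This is a homomorphism, and it is the same for all $r\in(0,1]$.

Let $F$ be generic with $e(F)=0$. We compute the intersection of $D_r$ with the
map $(s,t,u)\mapsto\Phi(K_s,t,u)$ of $T\times[0,1]$. Since the $K_s$ are
immersions, there is $\eta>0$ such that for $0\le u\le\eta$
\[
\wt K_s(t+u)=\exp_{\wt K_s(t)}v,\qquad v=v(s,t,u)=u\,\p_tF(s,t)+O(u^2),
\]
where $v$ is shorter than the injectivity radius and is nonzero for $u>0$. Fix
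$\eta$, and then take $r$ small.

{\em The part $T\times[0,\eta]$ contributes zero.} Here the intersection points
are the zeros of the $\R^3$-valued function $v-r\xi$. Up to sign, their
algebraic number is the difference of the degrees of its restrictions
$T\to\R^3\setminus0$ to $u=\eta$ and to $u=0$. At $u=0$ the direction is
constant, so the degree is zero. At $u=\eta$ the map is homotopic to $v$, and
hence to $\p_tF$. The direction $\tau:T\to S^2$ of $\p_tF$ satisfies
$\tau^*TS^2\cong\nu_F$, so $2\deg\tau=\pm e(F)=0$.

{\em The part $T\times[\eta,1]$ contributes $\wt n(F)$.} Its boundary misses
$D_0$: at $u=\eta$ because $v\ne0$, and at $u=1$ because $K_s$ is not
contractible. As $r$ is small, we may intersect with $D_0$ instead of $D_r$.
For $0<u<1$, the condition $\Phi(K_s,t,u)\in D_0$ says that $K_s|_{[t,t+u]}$ is
a contractible lobe, and this forces $u>\eta$. The two lobes of a passage are
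never both contractible, so each passage counted by $\wt n$ gives exactly one
intersection point. Its sign is that of the Jacobian of
$(s,t,t')\mapsto F(s,t')-F(s,t)$ in a chart, where $t'=t+u$. This Jacobian is
the determinant~\eqref{sign}.
\end{proof}

\section{Proof of Theorem~\ref{aslk}}\label{proofaslk}

Fix a framed knot in $\mathcal F$ and join it to any other by a generic path.
Assign to the latter knot twice the sum of the signs of the passages, counting
all passages for $\aslk$ and those with a contractible lobe for $\wt\aslk$. If
the result is independent of the path, then it is an isotopy invariant with the
required jumps. So it is enough to prove, for every generic loop $F$ in
$\mathcal F$, that $n(F)=0$ in case {\bf 1} and $\wt n(F)=0$ in case {\bf 2}.

Let $h,g\in\pi_1(M)=\pi_1(M_1)*\cdots*\pi_1(M_k)$ be the classes of
$F|_{S^1\times0}$ and of $K_0=F|_{0\times S^1}$. They generate the abelian group
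$H=F_*\pi_1(T)$.

\begin{emf}{\em Statement {\bf 1}.\/}
Here $g$ is not conjugate into a factor, so $H$ is cyclic by {\bf C}, and $F$
is not injective on $\pi_1$. The summing spheres separate $M$, so by
Lemma~\ref{spheres} the curve $K_0$ has intersection number zero with every
sphere. Lemma~\ref{inessential} gives $K_0\cdot F_*[T]=0$. Since $e(F)=0$,
Lemma~\ref{whitney} gives $n(F)=0$.
\end{emf}

\begin{emf}{\em Statement {\bf 2} for contractible curves.\/}
In this case we can write the invariant down. A framed knot in $\mathcal F$
lifts to a null-homologous framed knot in $\wt M$. Let $\wt\aslk$ be the
ordinary self-linking number of the lift. Deck transformations preserve
orientation, so the choice of the lift is immaterial. The lift undergoes a
passage exactly when the original curve undergoes one with contractible lobes,
and the signs agree. Thus $\wt\aslk$ has the required jumps.
\end{emf}

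\begin{emf}{\em Statement {\bf 2} for non-contractible curves.\/}
Let $N\to M$ be the covering with $\pi_1(N)=H$. The loop $F$ lifts to a generic
loop $\bar F$ of framed curves in $N$. Contractible lobes lift to contractible
lobes and project to contractible lobes, so $\wt n(F)=\wt n(\bar F)$. Let $L$
be the component of the space of continuous maps $S^1\to N$ that contains the
curves of $\bar F$. By Proposition~\ref{cocycle} we have
$\wt n(\bar F)=I([\bar F])$, and $I$ vanishes on every loop of knots with
$e=0$. Hence the following Theorem gives $I=0$ and completes the proof.
\end{emf}

\begin{thm}\label{span}
Suppose that $g\ne1$ is conjugate into a factor $\pi_1(M_j)$, and let $N$ and
$L$ be as above. Then $H_1(L;\Q)$ is spanned by loops of knots with $e=0$.
\end{thm}

\subsection{Proof of Theorem~\ref{span}}\label{proofspan}
Since $\pi_1(N)=H$ is abelian, $L$ consists of all maps $S^1\to N$ in the class
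$g$, and any two of them with a common base point are homotopic relative to it.

After conjugating and renumbering, $g\in\pi_1(M_1)$, and then
$H\subset\pi_1(M_1)$ by {\bf C}. So the preimage of $M_1^\circ$ in $N$ has a
component $N^\circ$ with $\pi_1(N^\circ)=H$. Filling its boundary spheres with
balls gives the covering $N_1$ of $M_1$ that corresponds to $H$. Choose a knot
$K\subset\Int N^\circ$ in the class $g$. It is disjoint from all lifts of the
summing spheres.

The evaluation $C\mapsto C(0)$ induces the {\em trace\/} homomorphism
$\tr:H_1(L)\to H_1(N)=H$. We treat its image and its kernel in turn.

\begin{emf}{\em The traces of loops of knots with $e=0$ generate a subgroup of
finite index in $H$.\/}
The loop $(s,t)\mapsto K(s+t)$ has trace $g$, and any framing of $K$ frames it.
This is enough if $H/\langle g\rangle$ is finite.

Otherwise $h$ has infinite order and
$H=\langle h\rangle\oplus\langle g\rangle$. By Lemma~\ref{spheres} the manifold
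$M_1$ is aspherical, and therefore so is $N_1$. The fundamental group of an
aspherical manifold is torsion free, so $H\cong\Z^2$ with basis $h,g$.
Lemma~\ref{torus} gives an embedded torus in $N_1$ with fundamental group $H$.
Isotope it off the finitely many added balls that it meets, so that it lies in
$N^\circ\subset N$. Parametrize it by $T$ so that the $s$-circles represent $h$
and the $t$-circles represent $g$. This is a loop of knots in $L$ with trace
$h$, and the normal vector of the torus frames it.
\end{emf}

\begin{emf}{\em The kernel of $\tr$ is generated by loops of knots with
$e=0$.\/}
Let $C\in L$ and $\sigma\in\pi_2(N,C(0))$. View $\sigma$ as a loop $\sigma_s$
in the space $\Omega$ of loops based at $C(0)$, and let
$\langle\sigma,C\rangle\in H_1(L)$ be the class of the loop of concatenations
$s\mapsto\sigma_s*C$.

Every element of $\ker\tr$ has the form $\langle\sigma,K\rangle$. Indeed, it is
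represented by a loop that starts at $K$. The path of the base point is
null-homologous, hence contractible, so by homotopy lifting we may assume that
the base point does not move. It remains to note that concatenation with $K$ is
a homotopy equivalence of $\Omega$.

The class $\langle\sigma,C\rangle$ is additive in $\sigma$. It does not change
when $\sigma$ and $C$ are deformed together, keeping a common base point. Since
all members of $L$ with a given base point are homotopic relative to it,
$\langle\sigma,C\rangle$ depends only on the free homotopy class of $\sigma$.
By Lemma~\ref{spheres}, $\ker\tr$ is therefore generated by the classes
$\langle S,C\rangle$, where $S\subset N$ is a lift of a summing sphere, and for
each $S$ we may choose $C\in L$ as we please.

The sphere $S$ is embedded and misses $K$. Take a closed product neighborhood
$A$ of $S$ that also misses $K$, and let $W$ be the component of
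$N\setminus\Int A$ that contains $K$. Identify $A$ with the shell
$\{1\le|x|\le2\}\subset\R^3$ so that the outer sphere lies in $\p W$. Let $a$ be
an embedded arc in $A$ that joins the poles $(0,0,\pm2)$, meets $\p A$ only at
its ends, runs along the vertical axis near its ends, and lies in a half-plane
bounded by that axis. Close $a$ up to a knot $C$ by an arc in $W$. Since $a$ is
homotopic into $\p W$ with its ends fixed, and $g$ is represented in $W$, this
can be done so that $C\in L$.

Now give $a$ one full turn about the axis, keeping the rest of $C$ fixed. This
is a loop of knots $G$. The moving arc sweeps out a sphere that is homotopic to
$S$ up to orientation, so $[G]=\pm\langle S,C\rangle$ and $G_*[T]=\pm[S]$.
Finally $C\cdot S=K\cdot S=0$, and Lemma~\ref{whitney}, applied in $N$, gives
$e(G)=0$.
\end{emf}

Thus every class in $H_1(L)$ has a nonzero multiple that is an integer
combination of loops of knots with $e=0$. This proves Theorem~\ref{span}, and
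with it Theorem~\ref{aslk}.\qed

\section{Proof of Theorem~\ref{framed}}\label{proofframed}

Suppose that $K_f^i$ is isotopic to $K_f^j$. Forgetting the framings, we obtain
a loop of knots $F:T\to M$ with $K_0=K$. The framings give a nowhere vanishing
section of $\nu_F$ over $T$ cut along $0\times S^1$, and its two boundary values
differ by $i-j$ twists. Hence $e(F)=\pm(i-j)$, and we have to show that
$e(F)=0$.

If $F$ is not injective on $\pi_1$, this follows from Lemmas~\ref{whitney}
and~\ref{inessential}, since $n(F)=0$.

If $F$ is injective on $\pi_1$, lift it to the covering $N$ with
$\pi_1(N)=F_*\pi_1(T)$. The lift $\bar F$ is again a loop of knots $\bar K_s$,
it has the same normal bundle, and $\bar F^*:H^1(N;\R)\to H^1(T;\R)$ is an
isomorphism. Let $\phi$ be a closed compactly supported $1$-form on $N$ that is
Poincar\'e dual to $\bar F_*[T]$. For every closed $1$-form $\beta$ on $N$,
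\[
\int_T\bar F^*\phi\wedge\bar F^*\beta=\pm\int_N\phi\wedge\phi\wedge\beta=0 .
\]
The classes of the forms $\bar F^*\beta$ fill $H^1(T;\R)$, on which the cup
product is nondegenerate. So $\bar F^*\phi$ is exact, and
\[
\bar K_0\cdot\bar F_*[T]=\pm\int_{0\times S^1}\bar F^*\phi=0 .
\]
Lemma~\ref{whitney}, applied in $N$, gives $e(F)=e(\bar F)=0$.\qed

\end{document}
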